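\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof}\quad}{\hfill$\Box$\par\medskip}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Short Proof of the Large Deviation Principle for the Poisson-Dirichlet Distribution with Small Mutation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng proved that, as the mutation rate $\theta$ tends to zero, the Poisson-Dirichlet distribution satisfies a large deviation principle in which a population with exactly $n$ alleles has cost $n-1$. We derive this theorem from two elementary inequalities for stick-breaking, without using the densities of the ranked frequencies or any general theorem on large deviations. The proof gives the upper and lower bounds as powers of $\theta$ up to constant factors. It also applies to the two-parameter distribution.
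\end{abstract}

\noindent{\bf Key words:} Poisson-Dirichlet distribution, stick-breaking, large deviations, homozygosity.

\section{Introduction}

Fix $\theta>0$, list in decreasing order the points of a Poisson process on $(0,\infty)$ with intensity $\theta v^{-1}e^{-v}\,dv$, and divide them by their sum. The resulting sequence ${\bf P}=(P_1,P_2,\ldots)$ has Kingman's Poisson-Dirichlet distribution $PD(\theta)$ (\cite{Kingman75}). We regard $PD(\theta)$ as a probability measure on
\[
\nabla=\Big\{{\bf p}=(p_1,p_2,\ldots): p_1\geq p_2\geq\cdots\geq 0,\ \sum_{i=1}^\infty p_i\leq 1\Big\}.
\]
This space is compact in the product topology, which is generated by the metric $d({\bf p},{\bf q})=\sum_i 2^{-i}|p_i-q_i|$.

In population genetics, $PD(\theta)$ is the equilibrium law of the ranked allele frequencies in a neutral population with scaled mutation rate $\theta$ (\cite{EK81}). Its large deviations for $\theta\to\infty$ were obtained in \cite{DF06}. When $\theta\to0$, a single allele takes over the population. Feng \cite[Theorem 2.5]{Feng09} established the large deviation principle for this limit and found its ``ladder of energy'': having exactly $n$ alleles costs $n-1$. The result was extended to two parameters in \cite{FG10}, and the critical cases of its application to overdominant selection were settled in \cite{Zhou13}.

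The proof in \cite{Feng09} goes through the marginals of ${\bf P}$. The largest component is treated first, by contraction and exponential approximation. Watterson's formula for the joint density of $(P_1,\ldots,P_m)$ and an analysis of five cases then give the finite-dimensional result, from which one passes to $\nabla$. The extension in \cite{FG10} also starts with an exponential approximation of the largest component.

Our aim is to show that all of these stages can be omitted. We use only the classical stick-breaking representation of $PD(\theta)$, and both of its uses have precedents. The first moment bound on the unbroken part of the stick is familiar from the truncation of Dirichlet priors (\cite{IJ01}). It appears in the proof of Lemma 2.3 of \cite{Feng09}, where it controls an approximation error for $P_1$. We observe that, by compactness, it already gives the upper bound for every closed subset of $\nabla$. For the lower bound we confine the stick-breaking variables to a box, a standard device for prior mass estimates in Bayesian statistics (see, e.g., \cite{MRS20}). We choose a one-sided box, for which the effect of ranking is immediate.

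Section 2 contains the complete proof. In Section 3 the same estimates give the exact order of the lower tail of the homozygosity, and the two-parameter theorem.

\section{Large Deviations}

Let $U_1,U_2,\ldots$ be independent, each with the $Beta(1,\theta)$ density $\theta(1-u)^{\theta-1}$ on $(0,1)$, and put
\begin{equation}\label{gem}
X_i=U_i\prod_{j<i}(1-U_j),\qquad i\geq 1.
\end{equation}
The stick-breaking representation (\cite{DJ89}, \cite[Section 9.6]{Kingman93}) states that $\sum_i X_i=1$ almost surely and that the decreasing rearrangement of $(X_1,X_2,\ldots)$ has law $PD(\theta)$. From now on ${\bf P}$ denotes this rearrangement.

For $n\geq1$ let
\[
L_n=\{{\bf p}\in\nabla: p_1+\cdots+p_n=1\}.
\]
These sets are closed and increase with $n$. Our first lemma says that it is costly to stay away from $L_n$.

\begin{lemma}\label{upper}
For all $n\geq1$, $\theta>0$ and $\ep>0$,
\[
P\{1-(P_1+\cdots+P_n)\geq\ep\}\leq \ep^{-1}\theta^n.
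\]
\end{lemma}

\begin{proof}
The $n$ largest of the $X_i$ have at least the mass of the first $n$, so
\[
1-\sum_{i=1}^nP_i\leq 1-\sum_{i=1}^nX_i=\prod_{i=1}^n(1-U_i).
\]
The product has mean $(\theta/(1+\theta))^n\leq\theta^n$. Apply Markov's inequality.
\end{proof}

The second lemma bounds the cost of coming close to a given point of $L_n$.

\begin{lemma}\label{lower}
Let $n\geq 1$ and ${\bf p}\in L_n$ with $p_n>0$. For all $0<\theta\leq1$ and $0<\ep<1$,
\[
P\Big\{\sup_i|P_i-p_i|\leq\ep\Big\}\geq \ep^n\,\theta^{n-1}\prod_{i<n}p_i.
\]
\end{lemma}

\begin{proof}
For $i\leq n$ put $u_i=p_i/(p_i+\cdots+p_n)$. Then $p_i\leq u_i\leq1$, $u_n=1$, and $u_i\prod_{j<i}(1-u_j)=p_i$ by telescoping. Consider the event
\[
A=\{(1-\ep)u_i\leq U_i\leq u_i \mbox{ for } i=1,\ldots,n\}.
\]
Since $\theta\leq 1$, the density of $U_i$ is at least $\theta$. For $i<n$ the $i$th condition therefore has probability at least $\theta\ep u_i\geq\theta\ep p_i$. The last condition reads $U_n\geq1-\ep$ and has probability $\ep^\theta\geq\ep$. By independence, $P(A)\geq\ep^n\theta^{n-1}\prod_{i<n}p_i$.

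On $A$, formula \eqref{gem} gives
\[
X_i\geq(1-\ep)u_i\prod_{j<i}(1-u_j)=(1-\ep)p_i,\qquad i\leq n.
\]
As ${\bf p}$ is decreasing, each of $X_1,\ldots,X_i$ is at least $(1-\ep)p_i$, and hence $P_i\geq(1-\ep)p_i$. This also holds for $i>n$, where $p_i=0$. Thus the numbers $r_i=P_i-(1-\ep)p_i$ are nonnegative, and their sum is $\ep$. It follows that $P_i-p_i=r_i-\ep p_i$ is a difference of two numbers in $[0,\ep]$.
\end{proof}

Let $\lambda(\theta)=(-\log\theta)^{-1}$ for $0<\theta<1$, and define
\[
S({\bf p})=\begin{cases}
n-1,& {\bf p}\in L_n,\ p_n>0,\ n\geq1,\\
\infty,& {\bf p}\notin\bigcup_{n\geq 1}L_n.
\end{cases}
\]
The level set $\{S\leq n-1\}$ is the compact set $L_n$, so $S$ is a good rate function. The main theorem of \cite{Feng09} now follows.

\begin{theorem}\label{main}
As $\theta\to0$, the measures $PD(\theta)$ obey the large deviation principle on $\nabla$ with speed $\lambda(\theta)$ and rate function $S$. That is, for $F$ closed and $G$ open,
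\begin{align}
\limsup_{\theta\to0}\lambda(\theta)\log PD(\theta)(F)&\leq-\inf_F S,\label{ub}\\
\liminf_{\theta\to0}\lambda(\theta)\log PD(\theta)(G)&\geq-\inf_G S.\label{lb}
\end{align}
More precisely, for each integer $n$ with $0\leq n\leq\inf_FS$ and each ${\bf p}\in G$ with $S({\bf p})<\infty$, there are constants $c,C\in(0,\infty)$ such that
\begin{equation}\label{power}
PD(\theta)(F)\leq C\theta^{n},\qquad PD(\theta)(G)\geq c\,\theta^{S({\bf p})}\qquad\mbox{for all } 0<\theta\leq1.
\end{equation}
\end{theorem}

\begin{proof}
The first inequality in \eqref{power} is trivial for $n=0$. If $1\leq n\leq\inf_FS$, then $F$ does not meet $L_n$. The continuous function ${\bf q}\mapsto1-(q_1+\cdots+q_n)$ is then positive on the compact set $F$, so it is at least some $\ep>0$ there. Lemma~\ref{upper} gives $PD(\theta)(F)\leq\ep^{-1}\theta^n$.

Since $G$ is open, it contains $\{{\bf q}\in\nabla:\sup_i|q_i-p_i|\leq\ep\}$ for some $\ep\in(0,1)$. Lemma~\ref{lower}, with $n=S({\bf p})+1$, gives the second inequality in \eqref{power}.

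Finally, take logarithms in \eqref{power} and use $\lambda(\theta)\log\theta=-1$ and $\lambda(\theta)\to0$. Taking $n=\inf_FS$, or letting $n\to\infty$ if this infimum is infinite, yields \eqref{ub}. Optimizing over ${\bf p}\in G$ yields \eqref{lb}.
\end{proof}

\noindent{\bf Remarks.} 1. The proof explains the ladder. A break that leaves a macroscopic part of the stick has probability of order $\theta$, whereas a break that takes nearly all of it has probability close to one. To produce $n$ alleles one needs $n-1$ breaks of the first kind and one of the second.

\medskip
2. The large deviation principles for $P_1$ and for $(P_1,\ldots,P_m)$, which are intermediate steps in \cite{Feng09}, become consequences of Theorem~\ref{main} by contraction.

\section{Applications}

The large deviation principles in \cite[Section 3]{Feng09} for the homozygosity and for symmetric selection are deduced there from Theorem~\ref{main}, and we do not repeat them. We give two applications of the estimates themselves.

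For an integer $r\geq2$, the homozygosity of order $r$ is $H_r({\bf p})=\sum_ip_i^r$. Between the jumps of its rate function, the lower tail can be determined up to a constant factor.

\begin{theorem}\label{hom}
Let $n\geq2$ and $n^{1-r}<x<(n-1)^{1-r}$. There are constants $c,C\in(0,\infty)$ such that
\[
c\,\theta^{n-1}\leq P\{H_r({\bf P})\leq x\}\leq C\theta^{n-1}\qquad\mbox{for all } 0<\theta\leq1.
\]
\end{theorem}

\begin{proof}
Since $p_i\leq1/i$ on $\nabla$, the series defining $H_r$ converges uniformly, and $H_r$ is continuous. By Jensen's inequality, $H_r\geq(n-1)^{1-r}$ on $L_{n-1}$. Hence $S\geq n-1$ on the closed set $\{H_r\leq x\}$. The open set $\{H_r<x\}$ contains the point $(1/n,\ldots,1/n,0,\ldots)$ of $L_n$, at which $S=n-1$. Both bounds now follow from \eqref{power}.
\end{proof}

Next let $0\leq\alpha<1$ and $\theta\geq0$, with $a=\alpha+\theta>0$. In \eqref{gem}, take the $U_i$ independent with laws $Beta(1-\alpha,b_i)$, where $b_i=\theta+i\alpha$. Again $\sum_iX_i=1$ almost surely, and the law of the decreasing rearrangement is the two-parameter distribution $PD(\alpha,\theta)$ (\cite{PY97}). The following result is due to Feng and Gao \cite[Section 5]{FG10}, who use the equivalent speed $\lambda(\alpha\vee\theta)$.

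\begin{theorem}\label{two}
As $a\to0$ with $\alpha,\theta\geq0$, the measures $PD(\alpha,\theta)$ obey the large deviation principle on $\nabla$ with speed $\lambda(a)$ and rate function $S$.
\end{theorem}

\begin{proof}
The law of the $U_i$ entered Section 2 only through two computations, which we redo. Note that $\alpha\leq a\leq b_i\leq ia$.

First, $E(1-U_i)=b_i/(1-\alpha+b_i)\leq ia$. So Lemma~\ref{upper} holds with the bound $\ep^{-1}n!\,a^n$.

Second, let $a\leq1/(2n)$ and $i\leq n$, so that $\alpha\leq1/2$ and $b_i\leq1$. The substitution $v=1-(1-u)^{b_i}$ satisfies $v\leq u$, whence
\[
b_i\int_0^1u^{-\alpha}(1-u)^{b_i-1}\,du\leq\int_0^1v^{-\alpha}\,dv\leq2.
\]
The density of $U_i$ is therefore at least $\frac12b_i(1-u)^{b_i-1}$, which is half the $Beta(1,b_i)$ density. The event $A$ in the proof of Lemma~\ref{lower} thus has probability at least $(\ep/2)^na^{n-1}\prod_{i<n}p_i$.

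The proof of Theorem~\ref{main} now applies with $a$ in place of $\theta$, for $a$ small.
\end{proof}

\end{document}
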